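\documentclass[12pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\AW}{\mathsf{AW}}
\newcommand{\Wi}{\mathsf{Wi}}
\newcommand{\qL}{\mathsf{qL}}
\newcommand{\Li}{\mathsf{L}}
\newcommand{\Co}{\mathsf{C}}

\begin{document}

{\noindent\Large\bf Recurrence relations for semi-classical orthogonal polynomials of class one and discrete Painlev\'e equations: the complete list of translations}
\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li, Dzhamay, Filipuk and Zhang showed that the generalized Laguerre and Charlier weights lead to non-conjugate translations on the same Sakai surface, and they asked for a degeneration scheme of weights that records the translation class. So far this class has been computed one weight at a time. We determine it for all semi-classical weights of class one on the continuous, linear, quadratic, $q$-linear and $q$-quadratic lattices.

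The surface type and the translation are read off from the lattice and from one polynomial attached to the Pearson equation. The weights fall into $33$ families, which realize exactly $29$ conjugacy classes of translations on $14$ surface types. With five explicit exceptions, a translation occurs if and only if it has squared length at most $2$ and pairs to $1$ with some root. In particular, the Laguerre and Charlier classes are the only ones on the $D_6^{(1)}$ surface. Explicit limits arrange the families into a degeneration scheme.
\end{abstract}

\section{Introduction}

The recurrence coefficients of polynomials orthogonal with respect to a semi-classical weight satisfy nonlinear difference equations in the degree $n$, called the \emph{Laguerre--Freud equations}. For many weights these turn out to be discrete Painlev\'e equations, see \cite{VA18}. In Sakai's theory \cite{Sak01,KNY17} such an equation is described by the type of a rational surface together with the conjugacy class of a translation in its symmetry group. One surface usually carries infinitely many classes, and it is natural to ask which of them come from orthogonal polynomials.

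An identification procedure was given in \cite{DFS20}. Using it, Li, Dzhamay, Filipuk and Zhang \cite{LDFZ} proved that the generalized Laguerre and Charlier weights give two non-conjugate translations on the $D_6^{(1)}$ surface. They posed the problem of constructing a degeneration scheme of weights that follows Sakai's cascade and includes the translation classes. Further examples were then found on the surfaces $A_5^{(1)}$ \cite{HDC24}, $E_6^{(1)}$ \cite{DT25} and $D_5^{(1)}$ \cite{ZCZ25}. The closest recent work is \cite{DFS26}, where four weights are shown to give two classes on the $D_5^{(1)}$ surface and the effect of nodal curves is analyzed. In all of these papers the singularities of each recurrence are resolved separately.

Several general results are also available. Semi-classical weights of \emph{class one}, the first level above the classical weights, were listed by Belmehdi \cite{Bel92} in the continuous case and by Dominici and Marcell\'an \cite{DM14} on the linear lattice. Magnus \cite{Mag88} and Witte \cite{Wit15} derived Laguerre--Freud equations on non-uniform lattices, and Witte raised the question of a correspondence between the Askey table and Sakai's scheme. Arinkin and Borodin \cite{AB06} and, in great generality, Rains \cite{Rai25} realized Sakai surfaces as moduli spaces of linear equations, so the appearance of some Sakai surface is to be expected. To our knowledge, the set of translations produced by the step $n\mapsto n+1$ has not been determined.

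In this paper we determine this set for class one. A single construction regularizes the recurrence for every such weight: we take a conic bundle that does not depend on $n$ and blow up two points that do. The translation is given by the difference of the two exceptional curves. This bounds its length and leads to a finite list, which we show to be exact.

Section~\ref{sec:one} identifies the recurrence for an arbitrary weight of class one and recovers the two examples of \cite{LDFZ}. Section~\ref{sec:class} contains the classification and the degeneration scheme. Our conventions on Sakai surfaces, and the facts that we quote from \cite{Sak01}, are in Appendix~\ref{app}.

\section{Weights of Class One and the Laguerre--Freud Recurrence}\label{sec:one}

We follow the setting of \cite{Mag88,Wit15}. A \emph{lattice} is a pair of polynomials
\[
p=p_1x+p_0,\qquad r=r_2x^2+r_1x+r_0,\qquad p_1^2-r_2=1 .
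\]
If $r_2=0$ we take $p_1=1$. If $r_2\ne0$ we assume that $q=(p_1+\sqrt{r_2})^2$ is not a root of unity. In both cases $p_1\neq0$. Adjoin to $\CC((1/x))$ a formal symbol $\sqrt r$ with square $r$, and define the operators $\MM$ and $\DD$ by
\[
f^{\pm}:=f(p\pm\sqrt r)=\MM f\pm\sqrt r\,\DD f .
\]
For $p=x$ and $r=0$ this gives $\MM f=f$ and $\DD f=f'$. The lattice is called \emph{continuous} if $r=0$, \emph{linear} if $r$ is a non-zero constant, and \emph{quadratic} if $\deg r=1$. If $\deg r=2$, it is \emph{$q$-linear} when $r$ has a double zero and \emph{$q$-quadratic} otherwise.

\emph{Data of class one} consist of a lattice and two coprime polynomials
\[
W=w_3x^3+\dots+w_0,\qquad V=v_2x^2+v_1x+v_0,\qquad (w_3,v_2)\ne(0,0).
\]
We put
\begin{equation}\label{eq:Delta}
W_\pm=W\pm\sqrt r\,V,\qquad \Delta=W_+W_-=W^2-rV^2,\qquad m=7-\deg\Delta .
\end{equation}
Here $\Delta\ne0$, since otherwise coprimality would force $\deg V\le 0$ and $\deg W\le1$.

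A linear functional with moments $\mu_j$ is \emph{semi-classical} with these data if its Stieltjes series $S=\sum_{j\ge0}\mu_jx^{-j-1}$ satisfies
\begin{equation}\label{eq:Pearson}
W\,\DD S-V\,\MM S\in\CC[x].
\end{equation}
For a weight $w$ with suitable boundary behavior this expresses the Pearson equation $W\DD w=V\MM w$. The functional is \emph{regular} if none of its Hankel determinants vanishes. In that case the monic orthogonal polynomials satisfy $xP_n=P_{n+1}+\alpha_nP_n+\beta_nP_{n-1}$ with $\beta_n\ne0$, and
\begin{equation}\label{eq:cf}
S=f_0,\qquad f_n=\frac{\beta_n}{x-\alpha_n-f_{n+1}},\qquad f_n=O(1/x),\qquad\beta_0=\mu_0 .
\end{equation}

The dependence on $n$ enters through the following sequences. For $\nu\in\frac12\ZZ$ define $a_\nu$ and $c_\nu$ by an identity in $\CC[\varepsilon]/(\varepsilon^2-r_2)$, and then define $\theta_n$ and $t_n$:
\begin{equation}\label{eq:seq}
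a_\nu+\varepsilon c_\nu=(p_1+\varepsilon)^{2\nu}(w_3+\varepsilon v_2),\qquad
\theta_n=2c_{n+1/2},\qquad t_n=\theta_0+\dots+\theta_{n-1}.
\end{equation}
From $(p_1+\varepsilon)^{-1}=p_1-\varepsilon$ we get the first line below, and the second follows by induction:
\begin{equation}\label{eq:ids}
\begin{gathered}
\theta_n=2(p_1c_n+a_n),\qquad \theta_{n-1}=2(p_1c_n-a_n),\qquad c_{n+1}+c_n=p_1\theta_n,\\
a_n=w_3+r_2t_n,\qquad c_n^2=v_2^2+2w_3t_n+r_2t_n^2 .
\end{gathered}
\end{equation}
The coefficient of $\varepsilon$ in $(p_1+\varepsilon)^j$ is non-zero for $j\ne0$, so $c_\nu$ vanishes for at most one $\nu$. We call an integer $n\ge0$ \emph{admissible} if $c_\nu\ne0$ for $n\le\nu\le n+2$. At most three integers are not admissible. Finally, put
\[
N(T,C)=C^2-V^2-2WT-rT^2 .
\]

The next Lemma is a form of the Laguerre--Freud equations of \cite{Mag88,Wit15}. We include its proof because we use it again later.

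\begin{lemma}\label{lem:LF}
For a regular semi-classical functional there are polynomials $T_n=t_nx+\cdots$, $C_n=c_nx^2+\cdots$ and $\Theta_n=\theta_nx+\cdots$, $n\ge0$, such that $T_0=0$, $C_0=V$ and, with $\Theta_{-1}=0$,
\begin{equation}\label{eq:LF}
T_{n+1}-T_n=\Theta_n,\qquad C_{n+1}+C_n=(p-\alpha_n)\Theta_n,\qquad N(T_n,C_n)=\beta_n\Theta_n\Theta_{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
We show by induction that, with $A_n=W+rT_n$ and some polynomial $U_n$,
\begin{equation}\label{eq:Ric}
A_n\DD f_n=C_n\MM f_n-\tfrac12\Theta_{n-1}f_n^+f_n^--\tfrac12U_n,\qquad N(T_n,C_n)=\Theta_{n-1}U_n .
\end{equation}
For $n=0$ this is \eqref{eq:Pearson}. Since $\DD f_n=-\beta_nx^{-2}+\cdots$ and $\MM f_n=p_1\beta_nx^{-1}+\cdots$, equation \eqref{eq:Ric} gives
\begin{equation}\label{eq:U}
U_n=\beta_n\theta_nx+\text{const}.
\end{equation}
Put $\Theta_n=U_n/\beta_n$ and $\ell=p-\alpha_n$, and define $T_{n+1}$, $C_{n+1}$ by \eqref{eq:LF}. By \eqref{eq:seq} and \eqref{eq:ids} they have the stated leading terms. For $g=x-\alpha_n-f_{n+1}$ we have $\DD f_n=-\beta_n\DD g/(g^+g^-)$, $\MM f_n=\beta_n\MM g/(g^+g^-)$, and
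\[
g^+g^-=\ell^2-r-2\ell\,\MM f_{n+1}+2r\,\DD f_{n+1}+f_{n+1}^+f_{n+1}^- .
\]
Multiplying the first equation in \eqref{eq:Ric} by $g^+g^-/\beta_n$ gives the same equation for $n+1$, with
\[
U_{n+1}=\beta_n\Theta_{n-1}-2A_n-2\ell C_n+(\ell^2-r)\Theta_n .
\]
Expanding the squares gives $N(T_{n+1},C_{n+1})-N(T_n,C_n)=\Theta_n(U_{n+1}-\beta_n\Theta_{n-1})$, which proves the second equation for $n+1$.
\end{proof}

We now write \eqref{eq:LF} as a dynamical system on the affine surface
\[
Z_0:\quad C^2=V(x)^2+2W(x)T+r(x)T^2,\qquad (x,T,C)\in\CC^3,
\]
which carries the involution $\iota:C\mapsto-C$. Let $\Pi_n$ be the set of pairs of polynomials
\[
\sigma=(t_nx+t',\ c_nx^2+c'x+c'')
\]
for which $N(\sigma)=N_2x^2+N_1x+N_0$ has degree at most two. The coefficient of $x^4$ vanishes by \eqref{eq:ids}, and that of $x^3$ gives the condition
\begin{equation}\label{eq:Pi}
c_nc'=a_nt'+d_n,\qquad d_n=v_1v_2+w_2t_n+\tfrac12r_1t_n^2 .
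\end{equation}
Suppose that $c_n\ne0$. Then $\Pi_n$ is an affine plane with coordinates $(t',c'')$, and $(x,\sigma)\mapsto(x,\sigma(x))$ is an isomorphism $\CC\times\Pi_n\to\CC^3$. Thus a point of $Z_0$ is the same as a pair $\sigma\in\Pi_n$ together with a zero $x$ of $N(\sigma)$. Let $G_n$ be the birational involution of $Z_0$ that keeps $\sigma$ and replaces $x$ by the other zero $-x-N_1/N_2$.

Let $x_n$ be the zero of $\Theta_n$ and put $z_n=(x_n,T_n(x_n),C_n(x_n))\in Z_0$. By \eqref{eq:LF}, the point $\iota z_n$ lies on the graph of $(T_{n+1},C_{n+1})$, and the zeros of $N(T_{n+1},C_{n+1})$ are $x_n$ and $x_{n+1}$. So for admissible $n$ the Laguerre--Freud equations take the form
\begin{equation}\label{eq:rec}
z_{n+1}=\varphi_n(z_n),\qquad \varphi_n=G_{n+1}\circ\iota .
\end{equation}
The recurrence coefficients are recovered rationally from this orbit by \eqref{eq:LF}.

We sort the data into \emph{families} as follows. On the $q$-quadratic, quadratic and linear lattices the families $\AW_m$, $\Wi_m$ and $\Li_m$ are labeled by the number $m$ in \eqref{eq:Delta}. On the $q$-linear lattice, with $x_*$ the double zero of $r$, the family $\qL_{m,l}$ is labeled by $m$ and by $l=\max(0,\operatorname{ord}_{x_*}\Delta-1)$. On the continuous lattice the family $\Co_{\mathbf e}$ is labeled by the list $\mathbf e$ of multiplicities of the zeros of $W$. Our first main result is the following.

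\begin{theorem}\label{thm:main}
All data of class one belong to one of the $33$ families in Table~\ref{tab:fam}. For admissible $n$ the map $\varphi_n$ is an isomorphism $\X_n\to\X_{n+1}$ between Sakai surfaces birational to $Z_0$. For all but finitely many $n$ it acts on the symmetry lattice as one and the same translation,
\[
\gamma\mapsto\gamma+\lambda(\gamma)\,\delta .
\]
The surface type and $|\lambda|^2$ are those in Table~\ref{tab:fam}, and $\lambda(\rho)=1$ for some root $\rho$.
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.55}
\begin{tabular}{l|l|l|l}
lattice & families & surface type & $|\lambda|^2$\\\hline
$q$-quadratic & $\AW_m$, $1\le m\le7$ & $A_m^{(1)}$ & $\frac{4}{m+1}$\\
$q$-linear & $\qL_{m,l}$, $1\le m\le3$, $0\le l\le 3$; $\qL_{4,0}$ & $A_{m+l+1}^{(1)}$ & $2-\frac{(m-1)(l+3)}{m+l+2}$\\
quadratic & $\Wi_1,\ \Wi_2$ & $A_1^{(1)*},\ A_2^{(1)*}$ & $2,\ \frac43$\\
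linear & $\Li_1,\ \Li_3,\ \Li_4,\ \Li_5$ & $A_2^{(1)*},\ D_4^{(1)},\ D_5^{(1)},\ D_6^{(1)}$ & $2,\ 1,\ \frac34,\ \frac12$\\
continuous & $\Co_{111},\ \Co_{21},\ \Co_{3}$ & $D_4^{(1)},\ D_5^{(1)},\ E_6^{(1)}$ & $2,\ 2,\ 2$\\
 & $\Co_{11},\ \Co_{2},\ \Co_{1},\ \Co_{\emptyset}$ & $D_5^{(1)},\ D_6^{(1)},\ E_6^{(1)},\ E_7^{(1)}$ & $1,\ 1,\ \frac23,\ \frac12$
\end{tabular}
\caption{The families of class one. For $\AW_7$ and $\qL_{3,3}$ the type is $A_7^{(1)\prime}$.}
\label{tab:fam}
\end{table}

\begin{remark}
No genericity of the parameters is assumed, and only the Pearson equation is needed to apply the Theorem. For example, the weight $x^\alpha(1-x)^\beta e^{-s/x}$ with $\beta s\ne0$ has $W=x^2(1-x)$. It therefore gives a translation of squared length $2$ on the $D_5^{(1)}$ surface, which is conjugate to neither of the two translations in \cite{DFS26}.
\end{remark}

The proof occupies the next four subsections.

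\subsection{The surface}\label{sub:surface}

Compactify $Z_0$ to a conic bundle $Z\to\PP^1$. Over $x\ne\infty$ it is given by
\[
C^2=V^2H^2+2WHT+rT^2,\qquad [H:T:C]\in\PP^2 .
\]
Over $x\neq0$ we use the coordinates $u=1/x$ and $[H:\tau:\kappa]=[H:uT:u^2C]$. The equation keeps its form, with $V,W,r$ replaced by $u^2V,u^3W,u^2r$. Orders of vanishing at infinity are understood in this sense, so $\Delta$ vanishes there to order $m-1$. Let $B$ be the Cartier divisor $H=0$ and let $F$ be the fiber $u=0$. Then $Z_0=Z\setminus(B\cup F)$.

The singular fibers lie over the zeros of $\Delta$. At such a zero, of order $k$, we have $V\ne0$ because $V$ and $W$ have no common zero on $\PP^1$. Nearby the equation of $Z$ becomes
\begin{equation}\label{eq:local}
y_+y_-=\Delta\,T^2,\qquad y_\pm=V^2H+WT\pm VC .
\end{equation}
So the fiber is a pair of lines exchanged by $\iota$. They meet at a singular point of $Z$ of type $A_{k-1}$, or at a smooth point if $k=1$. This point lies on $B$ exactly when $W$ vanishes there. On the minimal resolution $\widetilde Z$ the fiber becomes a reduced chain of $k+1$ curves whose two ends are $-1$ curves. The orders $k$ add up to six, so $\widetilde Z$ is a rational surface with $K^2=2$. Its fiber at infinity is a chain of $m$ curves.

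In the chart $H=1$ consider the points
\[
\pi_n:\quad(u,\tau,\kappa)=(0,t_n,c_n).
\]
They lie on $F$ by \eqref{eq:ids}, and $(u,\tau)$ are local coordinates on $Z$ at $\pi_n$ if $c_n\neq0$. The points $\pi_n$ are pairwise distinct. Indeed, by \eqref{eq:seq} two of the pairs $(a_n,c_n)$ can coincide only if $r_2=w_3=0$, and in that case $t_n=2nv_2$.

If $m\ge2$, then $w_3^2=r_2v_2^2$ and $v_2\ne0$, and $F$ consists of the lines $\kappa=\pm(v_2+w_3\tau/v_2)$. Formulas \eqref{eq:seq} and \eqref{eq:ids} give
\begin{equation}\label{eq:m2}
c_\nu=v_2(p_1+w_3/v_2)^{2\nu}\ne0,\qquad c_n=v_2+w_3t_n/v_2 .
\end{equation}
Hence all $\pi_n$ lie on one of these lines and all $\iota\pi_n$ lie on the other.

Assume that $c_n\theta_nc_{n+1}\ne0$. We define $\X_n$ as the blowup of $\widetilde Z$ at $\pi_n$ and $\iota\pi_{n+1}$, and we denote the respective exceptional curves by $E_+$ and $E_-$.

\begin{lemma}\label{lem:Sakai}
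The surface $\X_n$ is a Sakai surface. Its anti-canonical divisor $D$ is the pullback of $B+F$ minus $E_++E_-$.
\end{lemma}

\begin{proof}
The Poincar\'e residue $dx\wedge dT/C$ on $Z_0$ equals $-du\wedge d\tau/(u\kappa)$ near $F$. In the chart $T=1$, which contains $B$, it equals $-dx\wedge dH/(HC)$. Hence $-K_Z=B+F$. Resolutions of $A_{k-1}$ points are crepant, so $D$ is an effective anti-canonical divisor.

We check that $K$ has degree zero on each component of $D$. This is clear for the curves of the resolution. Each end of the chain at infinity is blown up once and becomes a $-2$ curve. If $m=1$, the fiber is blown up twice, with the same result. Finally, $T$ is a section of $\mathcal O(B+F)$ with no zeros on $B$, which settles the components of $B$.

A section of $\mathcal O(B+F)$ is a linear form in $H$, $T=x\tau$, $C=x^2\kappa$ with coefficients in $\CC[x]$ and with at most a simple pole along $F$. So it is a combination $(b_0+b_1x)H+b_2T$ with constant $b_i$. It vanishes at $\pi_n$ and $\iota\pi_{n+1}$ only if $b_1+b_2t_n=b_1+b_2t_{n+1}=0$. As $\theta_n\ne0$, this forces $b_1=b_2=0$. Thus $D$ is the only effective anti-canonical divisor.
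\end{proof}

Call $n$ \emph{resonant} if $N(\sigma)=0$ identically for some $\sigma\in\Pi_n$. The graph of such a $\sigma$ is a section of $Z$ that passes through $\pi_n$ and avoids $B$. It has anti-canonical degree one, so it gives a $-1$ curve on $\widetilde Z$. By the Hodge index theorem, a rational surface with $K^2>0$ has only finitely many $-1$ curves. Since the $\pi_n$ are distinct, \emph{only finitely many $n$ are resonant}.

\subsection{Singularities of the recurrence}\label{sub:sing}

Let $n-1$ be admissible, and let $\X'$ be the blowup of $\widetilde Z$ at $\pi_n$ and $\iota\pi_{n-1}$, with exceptional curves again denoted by $E_+$ and $E_-$. The map $\iota$ is an isomorphism $\X_{n-1}\to\X'$ that exchanges these two labels. So the next Lemma shows that $\varphi_{n-1}$ is an isomorphism.

\begin{lemma}\label{lem:iso}
The involution $G_n$ lifts to an isomorphism $\X'\to\X_n$ that takes $E_-$ to $E_-$.
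\end{lemma}

\begin{proof}
Write $a,c,d,t$ for $a_n,c_n,d_n,t_n$.

\emph{Step 1: the curve $E_+$.} Regard $N(\sigma)$ as a binary quadratic form and let $Y\subset\PP^1\times\Pi_n$ be its zero locus. The part of $Y$ with $x\ne\infty$ is $Z_0$. Near $x=\infty$ the equation of $Y$ is $N_2+N_1u+N_0u^2=0$, and $N_2$ is the sum of $2cc''$ and a polynomial in $t'$. Hence $(u,t')$ are coordinates on $Y$ along $u=0$. Since $\tau=t+ut'$ and $\kappa=c+O(u)$, they are also the coordinates on the blowup of $\pi_n$ along $E_+\setminus D$. So in both $\X'$ and $\X_n$ the complement of $D\cup E_-$ is the minimal resolution of $Y$.

The projection $Y\to\Pi_n$ is a finite flat double cover away from the finitely many curves $\PP^1\times\{\sigma\}$ with $N(\sigma)=0$. There $G_n$ is its covering involution, and so is biregular. The excluded curves give smooth rational curves on $\X'$ disjoint from $D$, so they are $-2$ curves.

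\emph{Step 2: the curve $E_-$.} Put $\xi=x/t'$, $\eta=1/t'$ and $\zeta=c''/t'^2$. By \eqref{eq:Pi},
\begin{equation}\label{eq:chart}
u=\frac\eta\xi,\qquad \tau=t+\frac1\xi,\qquad \kappa=c+\frac{a+d\eta}{c\,\xi}+\frac{\zeta}{\xi^2}.
\end{equation}
This is a biregular change of coordinates from $\{\xi\ne0\}$ to $\{\tau\ne t\}$. The equation of $Z$ in the chart $(u,\tau,\kappa)$, multiplied by $\xi^4$, becomes $R=0$ with $R=N(\sigma)/t'^4$. Here $R$ is a polynomial in $\xi,\eta,\zeta$ of degree at most two in $\xi$. The map $G_n$ fixes $(\eta,\zeta)$ and exchanges the two zeros of $R$. By \eqref{eq:ids}, $v_2^2+2w_3\tau+r_2\tau^2=c^2+2a/\xi+r_2/\xi^2$, and therefore
\[
R|_{\eta=0}=\Big(2c\zeta+\frac{a^2}{c^2}-r_2\Big)\xi^2+\frac{2a\zeta}{c}\,\xi+\zeta^2 .
\]
At $(\eta,\zeta)=(0,-1/(2c))$ this factors:
\[
4c^2R=4(a^2-p_1^2c^2)\xi^2-4a\xi+1=(1+\theta_{n-1}\xi)(1-\theta_n\xi).
\]
The two zeros are distinct because $\theta_{n-1}+\theta_n=4p_1c\ne0$. By \eqref{eq:chart} and \eqref{eq:ids} they are the points
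\[
(0,\ t-\theta_{n-1},\ c-p_1\theta_{n-1})=\iota\pi_{n-1},\qquad (0,\ t+\theta_n,\ c-p_1\theta_n)=\iota\pi_{n+1}.
\]
By the implicit function theorem, $(\eta,\zeta)$ are local coordinates on $Z$ at both points. So $G_n$ maps a neighborhood of $\iota\pi_{n-1}$ biholomorphically onto a neighborhood of $\iota\pi_{n+1}$, and its lift takes $E_-$ to $E_-$.

\emph{Step 3.} The components of $D$ and the curves of the resolution are $-2$ curves. Together with Steps 1 and 2, this shows that $G_n:\X'\dashrightarrow\X_n$ contracts no curve of self-intersection $\ge-1$. Choose a resolution $\X'\leftarrow\widehat\X\to\X_n$ of this map in which no $-1$ curve is contracted by both arrows. A $-1$ curve contracted by the right arrow would map onto a curve in $\X'$ of self-intersection $\ge-1$ contracted by $G_n$. So the right arrow is an isomorphism. The left one is then an isomorphism as well, since $\X'$ and $\X_n$ have the same Picard number.
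\end{proof}

\subsection{The action on the Picard lattice}\label{sub:Pic}

We identify the Picard lattices of all the surfaces $\X_n$ and $\X'$ with $\Pic(\widetilde Z)\oplus\ZZ\E_+\oplus\ZZ\E_-$, where $\E_\pm=[E_\pm]$. By \eqref{eq:m2}, the classes $\delta_i$ of the components of $D$ do not depend on $n$. Hence neither does the symmetry lattice $Q$.

\begin{lemma}\label{lem:trans}
If $n-1$ is admissible and $n$ is not resonant, then
\begin{equation}\label{eq:trans}
(\varphi_{n-1})_*\gamma=\gamma+\big(\gamma\bullet(\E_+-\E_-)\big)\,\delta\qquad\text{for all }\gamma\in Q .
\end{equation}
\end{lemma}

\begin{proof}
The isometries $\iota_*$ and $G_*=(G_n)_*$ fix $\delta$ and permute the $\delta_i$, so they preserve $Q$. The maps $\iota$ and $G_n$ are the involutions of finite double covers of the affine plane, namely $(x,T):Z_0\to\CC^2$ and $Y\to\Pi_n$.

Let $\mathcal N\subset Q$ be spanned by the curves that resolve the singular points of $Z_0$. This lattice is negative definite and orthogonal to $\E_\pm$. Near an $A_{k-1}$ point a double cover of a smooth surface has the form $y^2=s_1^2+s_2^k$. The involution $y\mapsto-y$ exchanges the factors $y\pm s_1$ up to sign, so it reverses the chain of exceptional curves. This applies to both involutions. Hence their composition fixes $\mathcal N$ pointwise, in agreement with \eqref{eq:trans}.

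It remains to consider $\gamma\in Q$ orthogonal to $\mathcal N$. Let $g$ be $\iota$ or $G_n$, and put $\gamma'=\gamma+g_*\gamma$. On the smooth locus of the corresponding double cover, $\gamma'$ is pulled back from the plane and is therefore trivial. So $\gamma'$ is a combination of the $\delta_i$, of elements of $\mathcal N$, of $\E_-$ and, if $g=\iota$, of $\E_+$. Its component in $\mathcal N$ vanishes because $\gamma'\perp\mathcal N$. The coefficients of $\E_\pm$ add up to zero because $\gamma'\bullet\delta=0$.

For $g=G_n$ this shows that $\gamma'$ is in the span of the $\delta_i$. For $g=\iota$ it shows the same for $2\gamma'=\gamma'+\iota_*\gamma'$. In both cases $\gamma'\in Q$, so $\gamma'$ is a multiple of $\delta$. Intersecting with $\E_-$ determines the multiple:
\[
\iota_*\gamma=-\gamma+\big(\gamma\bullet(\E_++\E_-)\big)\delta,\qquad G_*\gamma=-\gamma+2(\gamma\bullet\E_-)\,\delta .
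\]
Composing these two maps gives \eqref{eq:trans}.
\end{proof}

Thus $\lambda(\gamma)=\gamma\bullet(\E_+-\E_-)$. The section $\Sigma=\{T=0,\ C=VH\}$ is a $-1$ curve on $\widetilde Z$. It avoids $B$ and meets $F$ at $\pi_0$. Hence $\rho=[\Sigma]-\E_+$ is a root in $Q$, and $\lambda(\rho)=1$.

\subsection{The surface type and the length of the translation}\label{sub:type}

An affine Dynkin diagram is determined by its number of nodes and its largest mark. So we count the components of $D$ and find their multiplicities.

Suppose that $B$ passes through an $A_{k-1}$ point, $k\ge2$. Then the Cartier divisor $B=\{C^2=r\}$ is singular there, so either $r=0$ or $r$ has a double zero there. Use \eqref{eq:local} with $T=1$ and a local coordinate $s$ on the base. Along the $j$-th exceptional curve the functions $s,y_+,y_-$ vanish to orders $1,j,k-j$, and $y_+/s^j$ restricts to a coordinate on that curve. So no cancellation occurs in $V^2H=\frac12(y_++y_-)-W$, and the curve appears in the pullback of $B$ with multiplicity
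\[
\min(j,\ k-j,\ \operatorname{ord}W).
\]
At a double zero of $r$ this equals $1$, because $\operatorname{ord}W\ge2$ forces $k=2$. If $r=0$, then $k=2\operatorname{ord}W$ and the largest value is $\operatorname{ord}W$. Over infinity, $F$ adds $1$ to each multiplicity. We now go through the lattices.

\begin{itemize}
\item \emph{$q$-quadratic.} The curve $B$ is smooth and irreducible, and it meets $F$ in two distinct points. So $D$ is a cycle of $m+1$ curves, with $1\le m\le7$.

\item \emph{$q$-linear.} The curve $B$ has two components, which meet $F$ in distinct points, and $l$ further components of $D$ lie over $x_*$. So $D$ is a cycle of $m+l+2$ curves. Choosing a polynomial square root of $r$, we regard $W_\pm$ as non-zero polynomials. One of them has degree three, so $m\le4$. If $l\ge1$, both vanish at $x_*$, and one of them does so to first order because $V(x_*)\ne0$. Then $l\le3$ and $m\le3$.

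\item \emph{Quadratic.} We have $m=1$ if $w_3\ne0$ and $m=2$ otherwise. The curve $B$ is irreducible, and all $m+1$ components of $D$ pass through the single point of $B\cap F$. The type is $A_m^{(1)*}$.

\item \emph{Linear.} The curve $B$ has two components. If $w_3\ne0$, then $m=1$ and $D$ consists of three concurrent curves. If $w_3=0$, the larger of the degrees of $W_\pm$ is two, so $m\in\{3,4,5\}$. Then $D$ has $m+2$ components and largest multiplicity $2$, so the type is $D_{m+1}^{(1)}$.

\item \emph{Continuous.} The divisor $B$ is twice a section, and $m=7-2\deg W$. If $\mathbf e=(e_1,\dots,e_j)$, then $D$ has $1+m+\sum(2e_i-1)=8-j$ components. Its largest multiplicity is $\max(2,\,e_1,\dots,e_j,\,4-\deg W)$.
\end{itemize}

This gives the families and the types in Table~\ref{tab:fam}. A cycle of eight curves has type $A_7^{(1)\prime}$ because $Q$ contains the root $\rho$.

The length of $\lambda$ is found as in Shioda's height formula \cite{Shi90}. It is the length of the orthogonal projection of $\E_+-\E_-$ to $(Q/\ZZ\delta)\otimes\mathbb Q$. If $m=1$, this class lies in $Q$ and $|\lambda|^2=2$. Otherwise $E_+$ and $E_-$ meet the two ends $\delta_+$ and $\delta_-$ of the chain at infinity, and both ends have multiplicity one. Let $M$ be the Cartan matrix obtained by deleting the node $\delta_-$. On the remaining nodes $\E_+-\E_-$ pairs to $1$ with $\delta_+$ and to $0$ with all others. Hence
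\[
|\lambda|^2=2-(M^{-1})_{++}.
\]
For the diagram $A_{k-1}^{(1)}$ this entry of $M^{-1}$ is $(m-1)(k-m+1)/k$. For $D_k^{(1)}$ it is $1$ if $m=3$ and $k/4$ if $m=k-1$. It is $4/3$ for $E_6^{(1)}$ and $3/2$ for $E_7^{(1)}$. These values give the last column of Table~\ref{tab:fam}, and Theorem~\ref{thm:main} is proved.

\begin{remark}\label{rem:jump}
For $r=0$, Theorem~\ref{thm:main} remains true if $V$ vanishes at some \emph{simple} zeros of $W$, as happens for weights with a jump. Near such a zero $s=0$ the surface is $C^2=sHT'$, where $T'=(2WT+V^2H)/s$. It has two $A_1$ points, and the resolved fiber again has three components. The point on $B$ contributes one curve of multiplicity one to $D$, as before. The other point contributes to $\mathcal N$. The rest of the proof is unchanged.
\end{remark}

\subsection{The generalized Laguerre and Charlier weights}

For the weight $x^\alpha e^{-x-s/x}$ we have $r=0$, $W=x^2$ and $V=-x^2+\alpha x+s$, so the family is $\Co_2$. Write $\Theta_n=-2(x+\mathsf a_n)$ and $C_n=V+2nx-2\mathsf b_n$. The second equation in \eqref{eq:LF}, and the third one taken modulo $x^2$, give
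\begin{align*}
\mathsf b_n+\mathsf b_{n+1}&=s-(2n+1+\alpha+\mathsf a_n)\mathsf a_n,\\
(\mathsf b_n^2-s\mathsf b_n)(\mathsf a_n+\mathsf a_{n-1})&=\big(ns-(2n+\alpha)\mathsf b_n\big)\mathsf a_n\mathsf a_{n-1}.
\end{align*}
This is the recurrence of Chen and Its studied in \cite{LDFZ}.

For the weight $a^k/((\beta)_k\,k!)$ we have $p=x+\frac12$, $\sqrt r=\frac12$, $W_+=a$ and $W_-=(x+1)(x+\beta)$, so the family is $\Li_5$. In both cases Table~\ref{tab:fam} gives the surface $D_6^{(1)}$, with $|\lambda|^2=1$ and $\frac12$ respectively. These are the classes $[1\overline1\overline11]$ and $[00\overline11]$ of \cite{LDFZ}.

The later examples also agree with the table. The Laguerre-type weights of \cite{DFS26} belong to $\Co_{11}$, one of them through Remark~\ref{rem:jump}, and the Meixner-type weights belong to $\Li_4$. The $q$-Laguerre weight of \cite{HDC24} belongs to $\qL_{2,2}$. The value $\frac76=\frac12+\frac23$ matches the composition of two standard translations found there.

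\section{The Translation Classes and the Degeneration Scheme}\label{sec:class}

Call a translation $\lambda$ \emph{short} if $|\lambda|^2\le2$ and $\lambda(\rho)=1$ for some root $\rho$. We say that a conjugacy class \emph{occurs} if it is the class of \eqref{eq:rec} for data of class one that admit a regular functional. Our second main result is the following.

\begin{theorem}\label{thm:class}
A conjugacy class of translations on a Sakai surface occurs if and only if it is short and is not one of the following five classes: those with $|\lambda|^2=2$ on the three surfaces with irreducible anti-canonical divisor, and those with $|\lambda|^2=\frac32$ on $A_1^{(1)}$ and $A_1^{(1)*}$. Exactly $29$ classes occur. They are listed in Table~\ref{tab:class}, and each is determined by its surface type and its length.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l||l|l|l}
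surface & $\Lambda$ & $|\lambda|^2$ & surface & $\Lambda$ & $|\lambda|^2$\\\hline
$A_1^{(1)}$ & $E_7$ & $2$ & $A_1^{(1)*}$ & $E_7$ & $2$\\
$A_2^{(1)}$ & $E_6$ & $\frac43,\ 2$ & $A_2^{(1)*}$ & $E_6$ & $\frac43,\ 2$\\
$A_3^{(1)}$ & $D_5$ & $1,\ \frac54,\ 2$ & $D_4^{(1)}$ & $D_4$ & $1,\ 2$\\
$A_4^{(1)}$ & $A_4$ & $\frac45,\ \frac65,\ 2$ & $D_5^{(1)}$ & $A_3$ & $\frac34,\ 1,\ 2$\\
$A_5^{(1)}$ & $A_2+A_1$ & $\frac12,\ \frac23,\ \frac76,\ 2$ & $D_6^{(1)}$ & $2A_1$ & $\frac12,\ 1$\\
$A_6^{(1)}$ & $\Lambda_7$ & $\frac47,\ \frac87$ & $E_6^{(1)}$ & $A_2$ & $\frac23,\ 2$\\
$A_7^{(1)\prime}$ & $A_1$ & $\frac12$ & $E_7^{(1)}$ & $A_1$ & $\frac12$
\end{tabular}
\caption{The $29$ classes. Here $\Lambda=Q/\ZZ\delta$, see Appendix~\ref{app}.}
\label{tab:class}
\end{table}

\subsection{Regular functionals in every family}\label{sub:exist}

\begin{lemma}\label{lem:exist}
Each of the $33$ families contains data that admit a regular functional.
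\end{lemma}

\begin{proof}
Consider the following data, with generic values of the free coefficients.
\begin{itemize}
\item $\AW_m$: $x=\frac12(z+z^{-1})$, $\sqrt r=\frac12\sqrt{r_2}\,(z-z^{-1})$ and $W_+=z^{-3}\prod_{i=1}^{7-m}(1-b_iz)$.
\item $\Wi_m$: $x=z^2$, $\sqrt r=z$ and $W_+=\prod_{i=1}^{7-m}(1-b_iz)$.
\item $\qL_{m,l}$: $\sqrt r=\sqrt{r_2}\,x$, $\deg W_+=4-m$ and $\deg W_-=3$. For $l=0$ we require $W_+(0)=W_-(0)$, and for $l\ge1$ we require $x\mid W_+$ and $x^l\mid W_-$.
\item $\Li_m$: $\sqrt r=1$. For $m=1$ the $W_\pm$ are cubics with the same leading coefficient. For $m\ge3$ we take $\deg W_+=5-m$ and $\deg W_-=2$.
\item $\Co_{\mathbf e}$: $W$ has zeros of multiplicities $\mathbf e$, and $\deg V=2$.
\end{itemize}
In each case every multiple zero of $\Delta$ in $\CC$ is a zero of $r$. We may also assume that no $c_\nu$ vanishes. For $m\ge2$ this is \eqref{eq:m2}, and for $m=1$ it excludes only countably many values of $w_3/v_2$.

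We first remove resonances. The index $0$ is resonant because $N(0,V)=0$. Let $n_0$ be the largest resonant index, and choose $(T_*,C_*)\in\Pi_{n_0}$ with $N(T_*,C_*)=0$. Replace $(W,V)$ by $(W+rT_*,C_*)$. This keeps $r$ and $\Delta$, and hence the family. A common zero of the new polynomials would be a multiple zero of $\Delta$, hence a zero of $r$, and then a common zero of $W$ and $V$. So the new pair is coprime. The replacement turns $N(T,C)$ into $N(T+T_*,C)$, $c_\nu$ into $c_{\nu+n_0}$, and $t_n$ into $t_{n+n_0}-t_{n_0}$. We may therefore assume that every $n\ge0$ is admissible and that no $n\ge1$ is resonant.

By \eqref{eq:seq},
\[
(W\DD-V\MM)\,x^{-j-1}=-c_{(j+1)/2}\,x^{1-j}+\text{lower terms}.
\]
Take $\mu_0=1$ and let $\mu_1=\mu$ be an indeterminate. Then \eqref{eq:Pearson} determines all other moments as polynomials in $\mu$, and $\Theta_0=\theta_0x+2c_1\mu+\text{const}$. So $z_0=(x_0,0,V(x_0))$ is the generic point of the section $\Sigma$, whose proper transform on $\X_0$ is a $-2$ curve. We run the continued fraction \eqref{eq:cf} over $\CC(\mu)$ and show that it never breaks down.

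Let $n\ge1$ and suppose that $\beta_0,\dots,\beta_{n-1}$ are non-zero. Then $f_n=O(1/x)$ is defined, and we let $\beta_n$ be its coefficient of $1/x$. The proof of Lemma~\ref{lem:LF} gives \eqref{eq:Ric} and \eqref{eq:U}. If $\beta_n=0$, then $N(T_n,C_n)=\Theta_{n-1}U_n$ has degree at most one. It is not identically zero, since $n$ is not resonant. So its second zero is $x=\infty$, and $\varphi_{n-1}(z_{n-1})\in E_+$ by Step~1 of the proof of Lemma~\ref{lem:iso}. The isomorphism $\varphi_{n-1}\circ\dots\circ\varphi_0$ would then take a $-2$ curve onto the $-1$ curve $E_+$, which is impossible.

Hence all Hankel determinants are non-zero polynomials in $\mu$. The functional is regular for every complex $\mu$ outside a countable set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Theorem~\ref{thm:main}, every class that occurs is short. By Lemma~\ref{lem:exist}, the pairs (type, length) that occur are exactly those in Table~\ref{tab:fam}. The only repetitions there are between $\AW_{l+4}$ and $\qL_{3,l}$ for $0\le l\le3$. This leaves the $29$ pairs of Table~\ref{tab:class}. By Lemma~\ref{lem:short}, these pairs and the five exceptions exhaust the short translations, and each pair determines the class up to replacing $\lambda$ by $-\lambda$. Finally, $\iota_*$ permutes the $\delta_i$ and exchanges $\E_+$ and $\E_-$. So a translation that occurs is conjugate to its inverse.
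\end{proof}

\subsection{Limits between the families}\label{sub:limits}

For two families we write $\mathsf F\to\mathsf F'$ if some sequence of data in $\mathsf F$ converges coefficientwise to data in $\mathsf F'$. The map $\varphi_n$ depends rationally on the data. So for every $n$ admissible for the limit the recurrences converge as well, with no rescaling of the variables.

\begin{theorem}\label{thm:scheme}
Whenever both families exist, we have the following degenerations on a fixed lattice:
\begin{gather*}
\AW_m\to\AW_{m+1},\qquad \qL_{m,l}\to\qL_{m+1,l},\qquad \qL_{m,l}\to\qL_{m,l+1},\\
\Wi_1\to\Wi_2,\qquad \Li_1\to\Li_3\to\Li_4\to\Li_5,\qquad \Co_{\mathbf e}\to\Co_{\mathbf e'},
\end{gather*}
where $\mathbf e'$ is obtained from $\mathbf e$ by deleting an entry or by adding two entries together. Between different lattices we have
\begin{gather*}
\AW_m\to\qL_{m,0},\qquad \AW_m\to\Wi_m,\qquad \Wi_1\to\Li_1,\qquad \Wi_2\to\Li_3,\\
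\Li_1\to\Co_{111},\qquad \Li_3\to\Co_{11},\qquad \Li_4\to\Co_1,\qquad \Li_5\to\Co_\emptyset,\\
\qL_{1,0}\to\Li_1,\qquad \qL_{m,l}\to\Li_{m+l+1},\qquad \qL_{m,l}\to\Co_{(l,\,1^{4-m-l})}\ \ (m+l\le4),\qquad \qL_{3,2}\to\Co_\emptyset,
\end{gather*}
where an entry $l=0$ is omitted.
\end{theorem}

\begin{proof}
On a fixed lattice we use the data in the proof of Lemma~\ref{lem:exist}. For $\AW$ and $\Wi$, let one $b_i$ tend to zero. For $\qL$ and $\Li$, let the leading coefficient of $W_+$ tend to zero to raise $m$, or the lowest coefficient of $W_-$ to raise $l$. When that coefficient is shared by $W_+$ and $W_-$, it tends to zero in both. For $\Co$, let a zero of $W$ go to infinity, or let two zeros merge.

Between lattices we let a parameter $\eta$ tend to zero, avoiding the countably many values for which $q$ is a root of unity. For $\AW_m\to\qL_{m,0}$, start from the polynomials $W_\pm$ of the target. Put $x=z+z'$, $zz'=\eta$ and $\sqrt r=\sqrt{r_2}\,(z-z')$, and take $W_+(z)+W_-(z')-W_+(0)$ as the new $W_+$. For $\eta\ne0$ this is a Laurent polynomial in $z$ with extreme exponents $-3$ and $4-m$, so $\deg\Delta=7-m$.

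For $\AW_m\to\Wi_m$, start from the target and take $r=x+\eta^2x^2$. If $m=2$, also add $\eta v_2x^3$ to $W$. For $\Wi_1\to\Li_1$ and $\Wi_2\to\Li_3$, keep $W$ and $V$ and take $r=1+\eta x$.

For the remaining arrows fix a generic quadratic $V$ and a generic polynomial $P$ of the degree shown. Put $W=W_+-\sqrt r\,V$, where $\sqrt r$ and $W_+$ are as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
 & \sqrt r & W_+ & \deg P\\\hline
\Li\to\Co & \eta & P & 3,\ 2,\ 1,\ 0\\
\qL_{m,l}\to\Li & 1+\eta x & (1+\eta x)^lP & 4-m-l\\
\qL_{m,l}\to\Co & \eta x & x^lP & 4-m-l\\
\qL_{3,2}\to\Co_\emptyset & (1+\eta x)/\big(2V(-1/\eta)\big) & 1+\eta x &
\end{array}
\]
In each row the family for small $\eta\ne0$, and the family of the limit, are read off from $\Delta=W_+(W_+-2\sqrt r\,V)$.
\end{proof}

By Table~\ref{tab:fam}, these limits lift the following arrows of Sakai's cascade, where we drop the superscript $(1)$:
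\begin{gather*}
A_1\to A_2\to\dots\to A_6\to A_7',\qquad A_1^*\to A_2^*\to D_4\to D_5\to D_6\to E_7,\qquad D_5\to E_6\to E_7,\\
A_1\to A_1^*,\quad A_2\to A_2^*,\quad A_3\to D_4,\quad A_4\to D_5,\quad A_5\to D_6,\quad A_5\to E_6,\quad A_6\to E_7 .
\end{gather*}

\begin{remark}
The scheme is strictly finer than the cascade. In a limit $\deg\Delta$ cannot increase, and a continuous lattice stays continuous. Hence only three of the six conceivable arrows over $D_5^{(1)}\to D_6^{(1)}$ exist. The classes of squared lengths $2$ and $1$ degenerate to the Laguerre class, and the class of squared length $\frac34$ degenerates to the Charlier class.
\end{remark}

\section{Conclusions}

For weights of class one, the surface type and the translation class are determined by the lattice and by the degree and zeros of $W^2-rV^2$. Exactly $29$ classes occur, and Theorem~\ref{thm:scheme} gives a degeneration scheme of the kind asked for in \cite{LDFZ}.

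Some questions remain. The functionals in Lemma~\ref{lem:exist} are regular, and we have not determined which families contain positive measures. We work in one system of coordinates for all families, and have not written down the changes of variables to the normal forms of \cite{KNY17}. The list of arrows in Theorem~\ref{thm:scheme} is not claimed to be exhaustive. Finally, weights of higher class with an additional symmetry, such as $e^{-x^4+tx^2}$, can also lead to second order equations, and these lie outside our classification.

\appendix

\section{Sakai Surfaces and Short Translations}\label{app}

We use the following facts from \cite{Sak01}, see also \cite{KNY17}. A \emph{Sakai surface} is a smooth projective rational surface $\X$ with a unique effective anti-canonical divisor $D$, such that the class $\delta_i$ of every component of $D$ is orthogonal to $\delta=[D]$. There are $22$ types, and for three of them $D$ is irreducible. For the others the components are $-2$ curves that form an affine Dynkin diagram, and their multiplicities are its marks. The stars in $A_1^{(1)*}$ and $A_2^{(1)*}$ mean that the components meet in a single point.

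The \emph{symmetry lattice} $Q$ is the orthogonal complement of the $\delta_i$ in $\Pic(\X)$. A \emph{root} is an element $\rho\in Q$ with $\rho\bullet\rho=-2$. We give $\Lambda=Q/\ZZ\delta$ the positive definite form opposite to the intersection form. Two types have the diagram $A_7^{(1)}$, and $A_7^{(1)\prime}$ denotes the one for which $Q$ contains roots.

For irreducible $D$ we have $\Lambda=E_8$. For fourteen further types $\Lambda$ is given in Table~\ref{tab:class}, where $\Lambda_7$ has the Gram matrix $\left(\begin{smallmatrix}2&-1\\-1&4\end{smallmatrix}\right)$. For the remaining types $A_7^{(1)}$, $A_8^{(1)}$, $D_7^{(1)}$, $D_8^{(1)}$ and $E_8^{(1)}$ there are no roots.

The Picard lattices of two surfaces of the same type are related by isometries that preserve $\delta$ and the set of the $\delta_i$. Such self-isometries form the symmetry group of the type. It contains the reflections in all roots. For $D_4^{(1)}$ and $D_6^{(1)}$ it also contains all automorphisms of the symmetry diagram. A \emph{translation} acts on $Q$ by $\gamma\mapsto\gamma+\lambda(\gamma)\delta$ with $\lambda\in\Lambda^*$. As in \cite{LDFZ}, we record a translation by this action. Two translations on surfaces of the same type are \emph{conjugate} if one of the above isometries takes one vector $\lambda$ to the other. In particular, $|\lambda|^2$ is an invariant of the class.

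\begin{lemma}\label{lem:short}
The squared lengths of short translations are those in Table~\ref{tab:class}, together with $2$ for $\Lambda=E_8$ and $\frac32$ for $\Lambda=E_7$. Two short translations with the same surface type and the same length are conjugate up to sign.
\end{lemma}

\begin{proof}
Let $\Lambda$ be an irreducible root lattice and let $0<|\lambda|^2\le2$. By the Cauchy--Schwarz inequality, either $\lambda$ is a root, or $|\lambda(\rho)|\le1$ for all roots $\rho$, so that $\lambda$ is minuscule. The roots form one Weyl orbit, and they are short unless $\Lambda=A_1$. Minuscule weights are short, and their orbits have the following squared lengths:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c|c|c}
E_8&E_7&E_6&D_5&D_4&A_4&A_3&A_2&A_1\\\hline
\text{none}&\frac32&\frac43,\frac43&1,\frac54,\frac54&1,1,1&\frac45,\frac45,\frac65,\frac65&\frac34,\frac34,1&\frac23,\frac23&\frac12
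\end{array}
\]
Orbits of equal length are exchanged by $-1$, except for $D_4$, where diagram automorphisms permute them.

For $A_2+A_1$ and $2A_1$ we apply this to each summand. The short vectors are the roots of $A_2$ and the non-zero vectors whose two components are each minuscule or zero. A diagram automorphism exchanges the two summands of $2A_1$. This gives the stated lengths and the stated uniqueness.

Finally, let $\rho,\rho'$ be the basis of $\Lambda_7$ with the above Gram matrix. The only roots are $\pm\rho$, so up to sign $\lambda(\rho)=1$. With $j=\lambda(\rho')$ we have $|\lambda|^2=(4+2j+2j^2)/7$. This is at most $2$ only for $j\in\{0,-1\}$, where it is $\frac47$, and for $j\in\{1,-2\}$, where it is $\frac87$. The reflection in $\rho$ followed by $-1$ sends $j$ to $-1-j$.
\end{proof}

\end{document}
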